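\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Smooth Collapsing Along the Conical K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,D)$ be a log smooth klt pair with $K_X+D$ semi-ample of intermediate Kodaira dimension. We prove that, away from the singular fibers, the normalized conical K\"ahler-Ricci flow converges smoothly to a twisted K\"ahler-Einstein metric on the log canonical model, with bounded Ricci curvature. The divisor may dominate the base, the cone angles are arbitrary, and the estimates hold up to the divisor. This proves the logarithmic version of a conjecture of Song-Tian, whose case $D=0$ is a theorem of Hein-Lee-Tosatti.
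\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold and let $D=\sum(1-\beta_i)D_i$ be a divisor with simple normal crossings, with rational $\beta_i\in(0,1)$. We also write $D$ for its support. Assume that $K_X+D$ is semi-ample, and let $f:X\to B$ be the associated fibration, where $\dim B=m\geq1$ and $\dim X=N=m+n$ with $n\geq1$. Let $B^\circ$ be the Zariski open set of smooth points of $B$ over which $X$ and all strata of $D$ are submersive. For $b\in B^\circ$ the fiber $Y_b$, with the restriction of $D$, is a log Calabi-Yau pair. We omit $f^*$ from the notation.

Fix a K\"ahler metric $\omega_0$ and sections $S_i$ cutting out the $D_i$. For small $k_0>0$ put $\omega_i=\omega_0+k_0\ddb|S_i|^{2\beta_i}$, and let $\omega_\beta$ be the average of the $\omega_i$ (or $\omega_0$ if $D=0$). There are a multiple $\chi$ of a Fubini-Study form on $B$ and a volume form $\Omega$, equal to a smooth one times $\prod|S_i|^{2\beta_i-2}$, with $\ddb\log\Omega=\chi$ off $D$. The normalized conical K\"ahler-Ricci flow is
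\[
\frac{\partial}{\partial t}\omega=-\Ric(\omega)-\omega\quad\text{on }X\setminus D,
\]
where, with $\chi_t=(1-e^{-t})\chi+e^{-t}\omega_0$,
\begin{equation}\label{flow}
\omega=\chi_t+\ddb\varphi,\qquad \dot\varphi=\log\frac{e^{nt}\omega^N}{\Omega}-\varphi .
\end{equation}
By a solution we mean one that is smooth off $D$ for $t>0$ and such that, on each compact subinterval of $(0,\infty)$, $\varphi$ is bounded and $\omega$ is uniformly equivalent to $\omega_\beta$. For the existence of the flow see \cite{CW,Sh,GS}.

Over $B^\circ$ we use \emph{adapted charts} $(x_1,\dots,x_N)=(y_1,\dots,y_n,z_1,\dots,z_m)$, in which $f=z$ and $D=\{y_1\cdots y_l=0\}$. Set
\[
W_j=y_j\frac{\partial}{\partial y_j},\quad r_j=|y_j|^{\beta_j}\quad(j\leq l),\qquad
W_j=\frac{\partial}{\partial x_j},\quad r_j=1\quad(j>l),\qquad e_j=\frac{W_j}{r_j}.
\]
The \emph{components} of a form are taken in the frame $e_j$, in which $\omega_\beta$ is comparable to the identity. A \emph{logarithmic derivative} is any product of the $W_j$ and $\overline W_j$.

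Each $Y_b$ carries a unique Ricci-flat cone metric $\omega_0|_{Y_b}+\ddb\rho_b$ with $\int_{Y_b}\rho_b\,\omega_0^n=0$ \cite{GP}. The $\rho_b$ define a function $\rho$ on $f^{-1}(B^\circ)$, and we put $\omega_F=\omega_0+\ddb\rho$. Our results are the following.

\begin{theorem}\label{main}
There is a K\"ahler metric $\omega_B$ on $B^\circ$ with $\Ric(\omega_B)=-\omega_B+\omega_{WP}$ such that, for every solution of \eqref{flow} and every compact $K\subset B^\circ$, the following hold uniformly on $f^{-1}(K)\setminus D$ as $t\to\infty$.
\begin{enumerate}[(a)]
\item The components of $\omega(t)-\omega_B$ tend to zero with all their logarithmic derivatives. In particular $\omega(t)\to\omega_B$ in $C^\infty_{loc}(f^{-1}(B^\circ)\setminus D)$.
\item The components of $(e^t\omega(t)-\omega_F)|_{Y_b}$ tend to zero with all their logarithmic derivatives.
\item $|\omega(t)-\omega_B-e^{-t}\omega_F|_{\omega(t)}\to0$ and $|\Ric(\omega(t))+\omega_B|_{\omega(t)}\to0$. In particular the Ricci curvature is bounded up to $D$.
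\end{enumerate}
\end{theorem}

\begin{theorem}\label{family}
The function $\rho$ is smooth on $f^{-1}(B^\circ)\setminus D$. All logarithmic derivatives of $\rho$ and of the components of $\omega_F$ are locally H\"older continuous up to $D$.
\end{theorem}

For $D=0$, Song and Tian proved that the flow converges weakly \cite{ST1,ST2}, and smooth convergence with bounded Ricci curvature away from the singular fibers was conjectured. Tosatti, Weinkove and Yang obtained $C^0$ convergence of the metrics \cite{TWY}, and Chu and Lee obtained H\"older convergence \cite{CL}. The conjecture was proved by Hein, Lee and Tosatti \cite{HLT}, building on \cite{HT}. Sharper information on the Ricci curvature in that case is due to Kong \cite{Ko}.

Pairs are the natural setting of the Minimal Model Program, and Edwards asked how far its analytic counterpart extends to the conical flow \cite{Ed}. He bounded the scalar curvature, and Y.~Zhang proved convergence results \cite{Zh1,Zh2}. In these papers the divisor lies over a divisor in the base, so the general fiber is smooth. When $D$ dominates $B$, every fiber has cone singularities and these move with the fiber. An example is a ruled surface with a suitably weighted multisection. In this situation Di Nezza, Guedj and Guenancia proved weak convergence for the analogous elliptic problem \cite{DGG}. Cao, Guenancia and P\u{a}un showed, in a more general setting, that $\rho$ is Lipschitz off $D$ \cite{CGP}; see also \cite[Section 7.2]{Gu}. We know of no earlier higher order estimates for the flow in this case. We remark that we obtain no new information near the singular fibers.

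Our method differs from the blow-up arguments of \cite{HT,HLT}, and it reproves smooth convergence when $D=0$. It is an $L^2$ excess decay argument of the kind familiar from homogenization \cite{AL}. Since it uses the unknown metric only through two-sided bounds and integration by parts, the divisor does not obstruct it.

Section 2 contains the proof of Theorem \ref{family} and the zeroth order estimates for the flow. In section 3 we approximate the flow in $L^2$ to every order in $e^{-t}$. Section 4 turns $L^2$ estimates into pointwise estimates up to $D$, and the proof of Theorem \ref{main} is finished in section 5.

\section{Estimates}

We begin with the linear theory. Fix a small $\alpha>0$ with $\alpha<\min(1,1/\beta_i-1)$ for all $i$. Let $C^\alpha$ be the H\"older space of the cone metric, taken in the parabolic sense when there is a time variable $\tau$. It contains the smooth functions and the functions $y_j/r_j$. The components of $\ddb u$ are $u_{j\bar k}=W_j\overline W_ku/(r_jr_k)$. By a \emph{flat cone metric} we mean
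\[
\omega_c=\sum_{j\leq l}c_j|y_j|^{2\beta_j-2}\sqrt{-1}\,dy_j\wedge d\bar y_j+(\text{a constant K\"ahler form in the other coordinates}).
\]
We use two results of Guo and Song \cite[Corollaries 1.1, 1.2, Theorems 1.2, 1.4, Lemma 2.1]{GS}.

\begin{enumerate}
\item[(S1)] Let $u$ be continuous, $C^2$ off $D$, with $(\partial_\tau-\Delta_c)u\in C^\alpha$. Then $\dot u$, the $u_{j\bar k}$, the $e_je_ku$ for $j\neq k$, and the second derivatives in the smooth variables are in $C^\alpha$, with the usual interior estimate. The Dirichlet problem with continuous data is uniquely solvable. The same holds in the elliptic case, and for conical K\"ahler metrics of class $C^\alpha$.
\item[(S2)] If $j\leq l$ and $u$, $u_{j\bar j}$ are bounded, then $e_ju=O(r_j^\alpha)$. Hence, by scaled interior estimates, $e_ju$ is $C^\alpha$ in the variable $y_j$.
\end{enumerate}
By freezing coefficients, the a priori estimate in (S1) also holds for $\partial_\tau u-a^{j\bar k}u_{j\bar k}$ if $a$ is positive, is in $C^\alpha$, and agrees with a flat cone metric at each point of $D$.

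On a fiber $Y$, let $C^{2,\alpha}(Y)$ be the space of $u$ such that $u$, $e_ju$, $u_{j\bar k}$ and $W_jW_ku/r_j$ are in $C^\alpha$ for all $j,k\leq n$. For such $u$ and $j\leq l$, $k\neq j$, the function $u_{j\bar k}=\bar e_ke_ju$ vanishes on $\{y_j=0\}$, because $e_ju$ does.

\begin{lemma}\label{linear}
If $u$ is continuous, $C^2$ off $D$, and $\Delta_cu\in C^\alpha$ in each chart, then $u\in C^{2,\alpha}(Y)$. Moreover $\rho_b\in C^{2,\alpha}(Y_b)$, and the Laplacian of $\omega_F|_{Y_b}$ is an isomorphism $C^{2,\alpha}\to C^\alpha$ between the functions of mean zero.
\end{lemma}

\begin{proof}
By (S1) and (S2), only $W_j^2u/r_j$ with $j\leq l$ needs attention. Let $u^0$ be the restriction of $u$ to $y_j=0$, regarded as independent of $y_j$. Consider a ball of radius $cd$ about a point with $r_j=d$, where $c$ is small. There $|u-u^0|\leq Cd^{1+\alpha}$, the function $\Delta_c(u-u^0)$ is bounded in $C^\alpha$, and the $j$-th factor is smooth and flat. After scaling, (S1) shows that the Hessian of $u$ in this factor is $O(d^{\alpha-1})$, with $C^\alpha$ seminorm $O(d^{-1})$. Its product with $r_j$ is therefore in $C^\alpha$, and hence so is $W_j^2u/r_j$.

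By \cite[Theorems A and B]{GP}, $\omega_F|_{Y_b}$ is equivalent to $\omega_\beta$ and is H\"older continuous. For small $\alpha$ this gives $\rho_b\in C^{2,\alpha}$. A cone metric is locally bi-Lipschitz to a Euclidean one. So the Lax-Milgram and De Giorgi theorems give a continuous solution of the Poisson equation, unique up to a constant. It lies in $C^{2,\alpha}$ by (S1) and the first part.
\end{proof}

Work over a ball $U\Subset B^\circ$ with coordinates $z$ and Euclidean form $\omega_E$. Let $\A^0$, respectively $\A^2$, be the space of functions all of whose logarithmic derivatives are uniformly bounded in $C^\alpha(Y_b)$, respectively $C^{2,\alpha}(Y_b)$. For functions of $\tau$ we count $\partial_\tau$ among the logarithmic derivatives. The norms involving $k$ derivatives are written $\|\cdot\|_{0,k}$ and $\|\cdot\|_{2,k}$. If $u\in\A^2$, then all components of $\ddb u$ on the total space lie in $\A^0$. The next lemma contains Theorem \ref{family}.

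\begin{lemma}\label{param}
We have $\rho\in\A^2$. Let $\psi$ be bounded in $\A^2$ with $\|\psi\|_{2,0}$ small, and let $\theta=\omega_F+\ddb\psi$. If $G\in\A^0$ has mean zero on each fiber with respect to $\theta^n$, then the fiberwise solution of $\Delta_{\theta|_Y}\xi=G$ with mean zero satisfies $\|\xi\|_{2,k}\leq C_k\|G\|_{0,k}$.
\end{lemma}

\begin{proof}
We turn derivatives into parameters, as in \cite{An}. Call a vector field logarithmic if it is a combination of the $W_j,\overline W_j$ with smooth coefficients. Using a partition of unity, choose real logarithmic lifts of the coordinate fields of $U$. Choose also finitely many real logarithmic fields on $Y=Y_{b_0}$ which generate all of them. Composing the flows gives diffeomorphisms $\Phi_p:Y\to Y_b$, depending on $p=(b,a)$ near $(b_0,0)$, where $a$ lists the flow times on $Y$.

In adapted charts $\Phi_p$ multiplies $y_j$, for $j\leq l$, by a smooth nonvanishing function. Consequently
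\[
\Phi_p^*r_j=(\text{smooth})\,r_j,\qquad \Phi_p^*W_j=W_j+y_jZ_j\quad(j\leq l),\qquad \Phi_p^*W_j=Z_j\quad(j>l),
\]
with logarithmic fields $Z_j$ depending smoothly on $p$. For $j,k\leq l$ the numerator of the transported component $u_{j\bar k}$ is
\[
W_j\overline W_ku+\bar y_kW_j\overline Z_ku+y_jZ_j\overline W_ku+y_jZ_j(\bar y_k\overline Z_ku).
\]
After division by $r_jr_k$, each term is controlled by the $C^{2,\alpha}$ norm. The other components, and the other terms of the norm, are treated in the same way. Thus $\Phi_p$ preserves $C^{2,\alpha}$, and the transported operator $\ddb:C^{2,\alpha}(Y)\to C^\alpha(Y)$ depends smoothly on $p$.

The $p$-derivatives of $\Phi_p^*u$ are combinations of logarithmic derivatives of $u$, and they generate all of these. So $u\in\A^0$ or $u\in\A^2$ near $Y$ exactly when $p\mapsto\Phi_p^*u$ is smooth into $C^\alpha(Y)$ or $C^{2,\alpha}(Y)$, with corresponding bounds.

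Let $\Omega_b$ be the volume form $\Omega/\omega_E^m$ on $Y_b$. Its pullback is a smooth multiple of $\Omega_{b_0}$. Transport the equation $\log\big((\omega_0+\ddb u)^n/\Omega_b\big)=\lambda$, and the normalization of $u$, to $Y$. We get a smooth equation for $(u,\lambda)\in C^{2,\alpha}(Y)\times\mathbb R$ with parameter $p$, whose linearization is invertible by Lemma \ref{linear}. By the implicit function theorem and uniqueness, $\Phi_p^*\rho$ is smooth in $p$.

Finally, the transported Laplacians of $\theta$ have bounded $p$-derivatives. They have uniformly bounded inverses, being close to that of $\omega_F$. This gives the estimate for $\xi$.
\end{proof}

Write $\chi=\ddb\sigma$ on $U$. By the definition of $\omega_F$,
\begin{equation}\label{mu}
\mu:=e^{-\sigma}\Omega=\tbinom Nm e^{g}\,\omega_E^m\wedge\omega_F^n
\end{equation}
for a smooth function $g$ on $U$. The Weil-Petersson form is $\omega_{WP}=-\ddb g$.

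We now turn to the flow. The maximum principle applies to functions which are smooth off $D$ and bounded on finite time intervals: add $\pm\eta\log|S|^2$, where $|S|=\prod|S_i|$, and let $\eta\to0$. We do this without comment. The next lemma follows \cite{ST3,Ed}. Since our divisor need not come from $B$, we include the proof.

\begin{lemma}\label{basic}
For $t\geq1$ we have $|\varphi|+|\dot\varphi|+\tr_\omega\chi\leq C$.
\end{lemma}

\begin{proof}
Since $\chi_t^N\leq Ce^{-nt}\Omega$, the maximum principle gives $\varphi\leq C$. The identity
\[
(\partial_t-\Delta)\big((e^t-1)\dot\varphi-\varphi-ne^t-mt\big)=-\tr_\omega\omega_0
\]
then gives $\dot\varphi\leq C$. Hence $\omega^N\leq Ce^{-nt}\Omega$, and $\Omega$ has an $L^p$ density for some $p>1$. Under these conditions the oscillation of $\varphi$ is uniformly bounded \cite{DP,EGZ}. As $\int\omega^N\geq ce^{-nt}$, we have $\sup\varphi\geq-C$, so $|\varphi|\leq C$.

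For integers $k\geq1$ solve $(\chi_k+\ddb u_k)^N=c_ke^{-nk}\Omega$ with $\sup u_k=0$. The $u_k$ are smooth off $D$ and uniformly bounded, by the same result. On $[k,k+2]$ we have $\chi_t\geq e^{-2}\chi_k$ and $\dot\chi_t\geq-\chi_t$. So $H=(t-k)\dot\varphi+3\varphi-e^{-2}u_k$ satisfies
\[
(\partial_t-\Delta)H\geq(4-t+k)\dot\varphi+e^{-2}\tr_\omega(\chi_k+\ddb u_k)-C\geq(4-t+k)\dot\varphi+ce^{-\dot\varphi/N}-C.
\]
Thus $H\geq-C$, and $\dot\varphi\geq-C$ on $[k+1,k+2]$. Finally, the parabolic Schwarz lemma gives $(\partial_t-\Delta)(\log\tr_\omega\chi-\Lambda\varphi)\leq C-\tr_\omega\chi$ for large $\Lambda$.
\end{proof}

The next argument adapts \cite{To,FZ}. As in \cite{DS}, we treat the components of $D$ one at a time.

\begin{lemma}\label{equiv}
Over compact subsets of $B^\circ$ and for $t\geq1$, the oscillation of $\varphi$ on each fiber is at most $Ce^{-t}$, and
\[
C^{-1}(\chi+e^{-t}\omega_\beta)\leq\omega\leq C(\chi+e^{-t}\omega_\beta).
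\]
\end{lemma}

\begin{proof}
We have $\omega^n\wedge\chi^m\leq C(\tr_\omega\chi)^m\omega^N$. Hence $(\omega_0+\ddb e^t\varphi)^n\leq C\Omega_b$ on $Y_b$. Ko\l odziej's estimate, which is uniform in smooth families \cite{DGG}, bounds the oscillation of $e^t\varphi$.

Let $V=\int_{Y_b}\omega_0^n$ and $\bar\varphi=V^{-1}f_*(\varphi\,\omega_0^n)$. Then
\begin{equation}\label{avg}
\chi+\ddb\bar\varphi=V^{-1}f_*(\omega\wedge\omega_0^n)+O(e^{-t}),
\end{equation}
and the same holds with $(1-e^{-t})\chi$ in place of $\chi$. So $P=(1-e^{-t})\sigma+\bar\varphi+Ce^{-t}|z|^2$ is plurisubharmonic, and $|\dot P|\leq C$. On a given finite time interval we may mollify $P$ in $z$, changing it by at most $e^{-t}$. The function
\[
\psi_i=e^t\big((1-e^{-t})\sigma+\varphi-P\big)-k_0|S_i|^{2\beta_i}
\]
is uniformly bounded and satisfies $(\partial_t-\Delta)\psi_i\geq\tr_\omega\omega_i-Ce^t$.

Since $D_i$ is smooth, the bisectional curvature of $\omega_i$ has an upper bound \cite[Appendix]{JMR}. By the Chern-Lu inequality, $(\partial_t-\Delta)\log\tr_\omega\omega_i\leq\Lambda\tr_\omega\omega_i+1$. Let $\zeta$ be a cutoff function on $U$. Lemma \ref{basic} gives $-\Delta\log\zeta^2\leq C\zeta^{-2}$, so
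\[
(\partial_t-\Delta)\Big(\log(\zeta^2e^{-t}\tr_\omega\omega_i)-(\Lambda+1)\psi_i\Big)\leq Ce^t+C\zeta^{-2}-\tr_\omega\omega_i.
\]
Hence $\zeta^2e^{-t}\tr_\omega\omega_i\leq C$. This proves the lower bound for $\omega$. The upper bound follows because $\omega^N$ and $(\chi+e^{-t}\omega_\beta)^N$ are both comparable to $e^{-nt}\Omega$.
\end{proof}

We identify the limit by the perturbed test function method \cite{Ev}. Let $\nu=e^{\sigma+g}\omega_E^m$. This is a constant multiple of $f_*\Omega$, so it is defined on all of $B^\circ$.

\begin{lemma}\label{limit}
As $t\to\infty$, $\varphi$ converges locally uniformly over $B^\circ$ to a bounded smooth function $\varphi_B$. The form $\omega_B=\chi+\ddb\varphi_B$ is K\"ahler, is independent of the solution of \eqref{flow}, and satisfies $\omega_B^m=e^{\varphi_B}\nu$.
\end{lemma}

\begin{proof}
Let $t_j\to\infty$. By Lemmas \ref{basic} and \ref{equiv} and by \eqref{avg}, a subsequence of $\varphi(t_j+\cdot)$ converges locally uniformly to a function $h$ on $B^\circ\times\mathbb R$. Both $h$ and $\dot h$ are bounded, and $\chi+\ddb h$ is locally pinched between positive multiples of $\chi$. In particular $h\in W^{2,1}_{p,loc}$ for all $p<\infty$, so $h$ has a second order parabolic expansion at almost every point.

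Suppose that $q$ is smooth, $\chi+\ddb q>0$, and $h-q$ has a strict local maximum or minimum at a point. Then $\varphi-q(\cdot,t-t_j)-e^{-t}\rho\pm\eta e^{-t_j}\log|S|^2$ has an extremum of the same kind nearby, off $D$. There we may compare $\omega$ with
\[
(1-e^{-t})\chi+\ddb q+e^{-t}(\omega_F\pm C\eta\omega_0).
\]
By Lemma \ref{param} and \eqref{mu}, the top power of this form is $e^{-nt}\Omega\,(\chi+\ddb q)^m/\nu$ up to a factor $1+O(\eta)+o(1)$. Letting $j\to\infty$ and $\eta\to0$, we find that almost everywhere
\begin{equation}\label{baseflow}
\dot h=\log\frac{(\chi+\ddb h)^m}{\nu}-h .
\end{equation}
On the relevant compact set of Hermitian matrices, $\log\det$ agrees with a concave uniformly elliptic operator, namely the minimum of its tangent planes over that set (compare \cite{Wa}). So $h$ is smooth by the Evans-Krylov theorem.

Let $h_1,h_2$ be two such solutions. Choose a $\chi$-plurisubharmonic function $\lambda\leq0$ which is smooth on $B^\circ$ and tends to $-\infty$ along $B\setminus B^\circ$. At a spatial maximum of $u=(1-\eta)h_1+\eta\lambda-h_2$, equation \eqref{baseflow} gives $\dot u\leq-u+C\eta$. Since $u$ is bounded above for all real times, $u\leq C\eta$. Thus $h_1\leq h_2$, and by symmetry $h_1=h_2$. The limit is therefore unique. It equals each of its time translates, so it does not depend on time.
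\end{proof}

Applying $\ddb\log$ to the equation for $\omega_B$ gives $\Ric(\omega_B)=-\omega_B+\omega_{WP}$.

\section{Higher order estimates in $L^2$}

Fix $z_0\in K$ and a large time $T$. All constants below are independent of both. Put $\kappa=e^{-T}$ and $\tau=e^{t-T}$, and from now on let a dot denote $\partial_\tau$. Set
\[
\tilde\omega=\tau\omega(t),\qquad v=(\tau-\kappa)\sigma+\tau\varphi-\kappa\rho+m(\tau\log\tau-\tau).
\]
For any function $A$ write
\[
\omega_A=\kappa\omega_F+\ddb A,\qquad E(A)=\log\frac{\omega_A^N}{\kappa^n\mu}-\dot A .
\]
Then $\tilde\omega=\omega_v$, $\ E(v)=0$ and $\partial_\tau\tilde\omega=-\Ric(\tilde\omega)$.

Let $Q_r=\{|z-z_0|<r\}\times(1-r^2,1]$ for $r\leq r_0$, where $r_0$ is small and fixed. Let $\|\cdot\|_{L^2(r)}$ be the $L^2(\mu\,d\tau)$ norm over the preimage of $Q_r$. Tensors are measured with $\hat\omega=\omega_E+\kappa\omega_\beta$. By section 2, $\tilde\omega$ is uniformly equivalent to $\hat\omega$ and $|\dot v|\leq C$. Also $v-h_0\to0$ uniformly as $T\to\infty$, where
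\[
h_0=\tau(\sigma+\varphi_B)+m(\tau\log\tau-\tau).
\]
The function $h_0$ solves the \emph{base equation} $\dot h=\log\det(h_{j\bar k})-g$. We denote its linearization at $h$ by $L_h=\partial_\tau-\Delta_h$.

We approximate $v$ by functions $A=h+\kappa\psi$, with $h$ a smooth function on $Q_r$ and $\psi\in\A^2$. Put $\theta=\omega_F+\ddb\psi$, and let $\Sigma$ be the Schur complement of the vertical block of $\theta$. Then
\begin{equation}\label{expand}
E(A)=\log\det(h_{j\bar k}+\kappa\Sigma)-g-\dot h-\kappa\dot\psi+\log\frac{(\theta|_Y)^n}{(\omega_F|_Y)^n}.
\end{equation}
Call $A$ \emph{admissible} if $\|h-h_0\|_{C^4}$ and $\|\psi\|_{2,4}$ are less than a small fixed constant. For large $T$, the form $\omega_A$ is then equivalent to $\hat\omega$, and $\dot A$, $\ddot A$ and $\ddb\dot A$ are bounded.

In the next two lemmas $A$ is admissible on $Q_r$, $w=v-A$, $E=E(A)$, and
\begin{equation}\label{delta}
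\|w\|_{L^2(r)}+\sup(|E|+|\dot E|)\leq\delta\leq1 .
\end{equation}
The symbol $\lesssim$ hides a factor $Cr^{-C}$. The main point of the first lemma is that the estimate is linear in $\delta$, although $\ddb w$ is not assumed to be pointwise small.

\begin{lemma}\label{energy}
We have $\|\nabla w\|_{L^2(r/2)}+\|\dot w\|_{L^2(r/2)}+\|\ddb w\|_{L^2(r/2)}\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $\zeta(z,\tau)$ be a cutoff function, equal to $1$ on $Q_{r/2}$ and to $0$ near the parabolic boundary of $Q_r$. In $L^2(r)$, put
\[
I_1=\|\zeta\nabla w\|,\qquad I_2=\|\zeta^2\dot w\|,\qquad I_3=\|\zeta^3\nabla\dot w\|,\qquad I_4=\|\zeta^2\ddb w\|.
\]
The functions $w$, $\dot w$ and $|\ddb w|$ are bounded. There are cutoffs vanishing near $D$ which tend to $1$ and whose Dirichlet energies tend to $0$. Inserting their squares in the computations for $I_1$ and $I_3$ below shows that these are finite. The same cutoffs then justify all the integrations by parts.

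Let $\ell=\log(\tilde\omega^N/\omega_A^N)=\dot w-E$, which is bounded. Then
\[
(e^\ell-1)\,\omega_A^N=\ddb w\wedge\sum_{j=0}^{N-1}\tilde\omega^j\wedge\omega_A^{N-1-j}.
\]
The sum is closed and comparable to $\hat\omega^{N-1}$. Multiply this equation by $\zeta^2w$, and then by $\zeta^4\dot w$, and integrate by parts in space. Using $(e^\ell-1)\dot w\geq c\dot w^2-C\delta^2$, we obtain
\begin{equation}\label{e12}
I_1^2\lesssim\delta(I_1+I_2+\delta),\qquad I_2^2\lesssim\delta^2+I_1(I_2+I_3).
\end{equation}

Differentiating the equations for $v$ and $A$ in time gives
\[
(\partial_\tau-\Delta_{\tilde\omega})\dot w=(\Delta_{\tilde\omega}-\Delta_{\omega_A})\dot A+\dot E=O(|\ddb w|+\delta).
\]
We multiply by $\zeta^6\dot w$ and integrate against $\kappa^{-n}\tilde\omega^N=e^{\dot w}e^{\dot A}\mu$. The term with the time derivative is exact: $\dot we^{\dot w}\ddot w=\partial_\tau\Theta(\dot w)$, where $\Theta(x)=(x-1)e^x+1$. Since $0\leq\Theta(\dot w)\leq C\dot w^2$ and $\ddot A$ is bounded, integration by parts in space and time gives
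\begin{equation}\label{e3}
I_3\lesssim I_2+I_4+\delta .
\end{equation}

Let $\lambda_j$ be the eigenvalues of $\ddb w$ with respect to $\omega_A$. The function
\begin{equation}\label{Qdef}
\Q=\Delta_{\omega_A}w-\ell=\sum_j\big(\lambda_j-\log(1+\lambda_j)\big)
\end{equation}
is comparable to $|\ddb w|^2$. On the other hand,
\[
\Q\,\omega_A^N=(e^\ell-1-\ell)\,\omega_A^N-(\ddb w)^2\wedge\sum_{j=0}^{N-2}(N-1-j)\,\tilde\omega^j\wedge\omega_A^{N-2-j}.
\]
Multiply by $\zeta^4$ and integrate the last term by parts once. This gives
\begin{equation}\label{e4}
I_4^2\lesssim I_2^2+\delta^2+I_1I_4 .
\end{equation}

By \eqref{e3} and \eqref{e4}, $I_3+I_4\lesssim I_1+I_2+\delta$. The second inequality in \eqref{e12} now gives $I_2\lesssim I_1+\delta$, and the first gives $I_1\lesssim\delta$.
\end{proof}

For the rest of this section a bar denotes the fiber average with respect to $\theta^n$. Put $\gamma=2/(m+2)$.

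\begin{lemma}\label{approx}
There is a smooth function $p$ on $Q_{r/2}$ with $L_hp=\bar E$ and
\[
\|p\|_{L^2(r/2)}\lesssim\delta,\qquad\|w-p\|_{L^2(r/2)}\lesssim\delta^{1+\gamma}+\kappa^{1/2}\delta .
\]
\end{lemma}

\begin{proof}
The fibers have size $\kappa^{1/2}$. So the Poincar\'e inequality and Lemma \ref{energy} give $\|w-\bar w\|_{L^2(r/2)}\lesssim\kappa^{1/2}\delta$.

Expand $\ddb w\wedge\omega_A^{N-1}$ using $\omega_A=\ddb h+\kappa\theta$, and integrate over the fibers. The lowest term contains $\kappa^{n-1}\theta^{n-1}\wedge(\ddb h)^m$, and it integrates to zero because $\ddb w$ is exact on the fibers. Since $\theta$ is closed, the term of order $\kappa^n$ is a multiple of $\ddb\bar w\wedge(\ddb h)^{m-1}$. The remaining terms are $O(\kappa^{n+1}|\ddb w|)\mu$. Hence, in the sense of distributions,
\[
\Delta_h\bar w=\overline{\Delta_{\omega_A}w}+O\big(\kappa\,\overline{|\ddb w|}\big).
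\]
The form $\partial_\tau\theta^n$ is bounded and has integral zero on each fiber, so $\partial_\tau\bar w=\overline{\dot w}+O(\overline{|w-\bar w|})$. With \eqref{Qdef} we get
\[
L_h\bar w=\bar E-\bar\Q+R,\qquad\|R\|_{L^2(r/2)}\lesssim\kappa^{1/2}\delta .
\]

The function $\Q$ is bounded, and its $L^1$ norm over $Q_{r/2}$ is $\lesssim\delta^2$. So $\|\bar\Q\|_{L^q}\lesssim\delta^{1+\gamma}$ for $q=2/(1+\gamma)$. Let $u$ solve $L_hu=R-\bar\Q$ on $Q_{r/2}$ with zero data on the parabolic boundary. The Green function is dominated by a Gaussian kernel in real dimension $2m$, and such a kernel is locally in $L^{(m+2)/(m+1)}$. Young's inequality gives $\|u\|_{L^2}\lesssim\delta^{1+\gamma}+\kappa^{1/2}\delta$. Take $p=\bar w-u$.
\end{proof}

Lemma \ref{limit} gives no rate of convergence. We first gain a power of $\kappa$, at the cost of shrinking the cylinder by a power of $T$.

\begin{lemma}\label{phase1}
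For large $T$ there are $r\geq T^{-C}$ and a solution $h$ of the base equation on $Q_r$ such that $\|v-h\|_{L^2(r)}\leq\kappa^{1/2}$. For every $k$, $\|h-h_0\|_{C^k(Q_r)}\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Put $\delta_0=\|v-h_0\|_{L^2(r_0)}+\kappa^{1/4}$, which tends to zero. Put $\delta_{j+1}=\delta_j^{1+\gamma/2}$ and $r_j=8^{-j}r_0$. (In this proof $r_j$ denotes a radius.) As long as $\delta_j\geq\kappa^{1/2}$, we construct solutions $h_{j+1}$ of the base equation with
\begin{equation}\label{induct}
\|v-h_{j+1}\|_{L^2(r_{j+1})}\leq\delta_{j+1},\qquad\|h_{j+1}-h_j\|_{C^k(Q_{r_{j+1}})}\leq C_kr_j^{-C_k}\delta_j\quad\text{for all }k.
\end{equation}
The $\delta_j$ decay doubly exponentially. So \eqref{induct} implies $\|h_j-h_0\|_{C^k}\leq C_k'\delta_0$, and $h_j$ is admissible for large $T$. For the same reason, any fixed expression $Cr_j^{-C}\delta_j^{\gamma/2}$ is small for all $j$ when $T$ is large.

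Suppose that $h_j$ is given. By \eqref{expand}, $E(h_j)$ is $O(\kappa)$ in every norm. Apply Lemma \ref{approx} with $A=h_j$ and $\delta=2\delta_j$. By interior estimates, the resulting $p$ is $\lesssim\delta_j$ in the parabolic $C^{2,\alpha}$ norm on $Q_{r_j/3}$.

Let $\mathcal N$ be the nonlinear remainder of $\log\det$ at $h_j$. Let $\zeta$ be a cutoff function for $Q_{r_j/3}$ which equals $1$ on $Q_{r_j/4}$. By the contraction mapping theorem, the problem
\[
L_{h_j}q=\zeta\big(\mathcal N(p+q)-\bar E\big),\qquad q=0\text{ on the parabolic boundary of }Q_{r_j/3},
\]
has a solution with $\|q\|_{C^{2,\alpha}}\lesssim\delta_j^2+\kappa\lesssim\delta_j^2$. Then $h_{j+1}=h_j+p+q$ solves the base equation on $Q_{r_j/4}$, and $\|v-h_{j+1}\|_{L^2(r_j/4)}\lesssim\delta_j^{1+\gamma}$. This gives the first part of \eqref{induct}.

Both $h_j$ and $h_{j+1}$ are uniformly bounded in $C^{2,\alpha}$, and their difference solves a homogeneous linear equation. Schauder estimates, after rescaling to a unit cylinder, give the second part.

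Stop at the first $j$ with $\delta_j<\kappa^{1/2}$. Then $(1+\gamma/2)^j\leq CT$, so $r_j\geq T^{-C}$.
\end{proof}

We write $u\prec\kappa^\lambda$ if each of the relevant norms of $u$ is $O(\kappa^{\lambda-\varepsilon})$ for every $\varepsilon>0$. These are the $C^k$ norms for functions on the base, and the norms of $\A^0$ or $\A^2$ on the total space. Powers of $T$ do not affect this relation.

\begin{lemma}\label{phase2}
For every $M$ there are $r\geq c_MT^{-C}$ and $A=h+\kappa\psi$ on $Q_r$ such that $h-h_0\to0$ in every $C^k$ as $T\to\infty$, and
\[
\psi\prec\kappa^{1/2}\text{ in }\A^2,\qquad E(A)\prec\kappa^M\text{ in }\A^0,\qquad\|v-A\|_{L^2(r)}\prec\kappa^M .
\]
\end{lemma}

\begin{proof}
Lemma \ref{phase1}, with $\psi=0$, is the case $M=1/2$. Suppose that $A$ has these properties for some $M\geq1/2$. It is admissible for large $T$. Take $p$ from Lemma \ref{approx}. By interior estimates, $p\prec\kappa^M$ on $Q_{r/4}$. By Lemma \ref{param}, the fiberwise solution of $\Delta_{\theta|_Y}\xi=\bar E-E$ satisfies $\xi\prec\kappa^M$ in $\A^2$. Put $A'=(h+p)+\kappa(\psi+\xi)$. Taylor's formula applied to \eqref{expand} gives
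\[
E(A')-\big(E-L_hp+\Delta_{\theta|_Y}\xi\big)\prec\kappa^{2M}+\kappa^{M+1}.
\]
The bracket vanishes, so $E(A')\prec\kappa^{M+1/2}$. Lemma \ref{approx} gives
\[
\|v-A'\|_{L^2(r/4)}\prec\kappa^{M(1+\gamma)}+\kappa^{M+1/2}.
\]
Thus $A'$ has the required properties with $M+\gamma/2$ in place of $M$. Finitely many steps prove the lemma.
\end{proof}

\section{Higher order estimates up to the divisor}

The next lemma is local and involves no collapsing. Let $P_R$ be the cylinder defined by $r_j<R$ for $j\leq l$, by $|x_j|<R$ for $j>l$, and by $-R^2<\tau\leq0$.

\begin{lemma}\label{pointwise}
Let $\omega_A$ and $\omega=\omega_A+\ddb w$ be families of K\"ahler metrics on $P_1\setminus D$, both uniformly equivalent to a flat cone metric, with $w$ bounded and
\[
\partial_\tau\omega=-\Ric(\omega),\qquad\dot w=\log\frac{\omega^N}{\omega_A^N}+E .
\]
Assume that each logarithmic derivative of the components of $\omega_A$ has a given bound in $C^\alpha$, and that for $j\leq l$, $k\neq j$, the $(j,\bar k)$ component vanishes on $\{y_j=0\}$. Fix $k_1$, and assume that $\|w\|_{L^2(P_1)}$ and the $C^\alpha$ norms of the logarithmic derivatives of $E$ of order at most $k_1+2$ are at most $\varepsilon$.

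If $\varepsilon$ is small enough, then the logarithmic derivatives of order at most $k_1$ of the $w_{j\bar k}$ are bounded by $C\varepsilon^c$ on $P_{1/2}$. Here $c>0$ depends only on $N$.
\end{lemma}

\begin{proof}
We shrink the cylinder a little at each step.

\emph{Step 1: first derivatives.} The $w_{j\bar k}$ and $\dot w$ are uniformly bounded. The mean value inequality then bounds $w$ uniformly, and (S2) shows that $w$ is uniformly Lipschitz. Interpolation with the $L^2$ bound gives $|w|\leq C\varepsilon^c$.

The function $e_jw$ is $C^\alpha$ in $x_j$. Apply the one-variable interpolation inequality to the difference of the restrictions of $w$ to two nearby $x_j$-discs. This shows that $e_jw$ is $C^{\alpha/2}$ in the other variables and in time. From now on we replace $\alpha$ by $\alpha/2$.

\emph{Step 2: $\dot w$ and the $w_{j\bar k}$ tend to zero uniformly as $\varepsilon\to0$.} On compact sets disjoint from $D$, two-sided bounds on a K\"ahler-Ricci flow imply interior bounds on all its derivatives \cite{ShW}. There the claim follows by interpolation.

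It remains to consider a sequence of solutions with $\varepsilon\to0$, and points $(x_\nu,\tau_\nu)$ with $x_\nu\to x_\infty\in D$. Let $I$ be the set of $j\leq l$ with $y_j(x_\infty)=0$. Along a subsequence, the values of $\omega_A$ at $(x_\infty,\tau_\nu)$ converge to a flat cone metric $\omega_c$, singular along $y_j=0$ for $j\in I$. Put
\[
q=\sum_{j\in I}r_j^2+\sum_{j\notin I}|x_j-x_j(x_\infty)|^2+(\tau_\nu-\tau),
\]
and work on $\{q\leq d^2,\ \tau\leq\tau_\nu\}$ for a small $d$. There $|\omega_A-\omega_c|\leq Cd^\alpha+o(1)$.

Let $u$ be $\tr_\omega\omega_c-N$ or $\pm\dot w$. Then $|u|\leq C_1$ and $(\partial_\tau-\Delta_\omega)u\leq C$. In the first case this holds because $\omega_c$ is flat, and in the second by differentiating the equation. For $\eta,\eta'>0$ consider
\[
u-C_1d^{-2}q+\eta\sum_{j\in I}r_j+\eta'\sum_{j\in I}\log r_j .
\]
It attains its maximum off $D$, and it is at most $C\eta$ where $q=d^2$. Now $\log r_j$ is pluriharmonic, $\Delta_\omega r_j\geq c/r_j$, and $|(\partial_\tau-\Delta_\omega)q|\leq C$. So at an interior maximum we have $r_j\geq c\eta d^2$ for all $j\in I$. At such a point $u\leq Cd^\alpha+o(1)$, by the first paragraph of this step. Letting $\eta'\to0$ gives
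\[
\limsup u(x_\nu,\tau_\nu)\leq C(d^\alpha+\eta).
\]
Since $d$ and $\eta$ are arbitrary, $\dot w\to0$ and $\tr_\omega\omega_A\leq N+o(1)$. We also have $\omega^N/\omega_A^N=e^{\dot w-E}\to1$. So the eigenvalues of $\omega_A$ with respect to $\omega$ all tend to $1$.

\emph{Step 3: a H\"older bound.} Fix a small $\varepsilon_1>0$. Near a given point, choose a cylinder on which $\omega_A$ is $\varepsilon_1$-close to a flat cone metric $\omega_c$, and rescale it to unit size. By Step 2 we may assume $|\ddb w|\leq\varepsilon_1$. Let $\pi$ be the radial retraction of Hermitian matrices onto the ball of radius $\varepsilon_1$. Then
\[
(\partial_\tau-\Delta_c)w=G(x,\tau,\ddb w),\qquad G(x,\tau,H)=\log\frac{\det(\omega_A+\pi H)}{\det\omega_A}-\tr_c\pi H+E .
\]
The function $G$ is bounded, is $C\varepsilon_1$-Lipschitz in $H$, and is $C^\alpha$ in $(x,\tau)$ uniformly in $H$.

Let $\zeta$ be a cutoff which is a smooth function of the $r_j^2$, of the smooth coordinates and of $\tau$. By Step 1, the form $R=\ddb(\zeta w)-\zeta\ddb w$ is bounded in $C^\alpha$. The function $\zeta w$ solves
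\begin{equation}\label{cut}
(\partial_\tau-\Delta_c)u=\tilde G(x,\tau,\ddb u),\qquad\tilde G(x,\tau,H)=\zeta\,G\Big(x,\tau,\frac{H-R}{\zeta}\Big)+w\dot\zeta-\tr_cR,
\end{equation}
where the first term of $\tilde G$ is zero when $\zeta=0$. Since $\pi$ is constant along rays outside its ball, this term is Lipschitz as a function of the value of $\zeta$. So $\tilde G$ has the three properties just listed for $G$. It vanishes outside the support of $\zeta$.

Let $\mathcal S$ be the inverse of $\partial_\tau-\Delta_c$ with zero data on the parabolic boundary. Consider the functions $F$ supported in $\operatorname{supp}\zeta$ with $|F|\leq\sup|\tilde G|$ and $[F]_{C^\alpha}\leq M_1$. By (S1), the map $F\mapsto\tilde G(\cdot,\ddb\mathcal SF)$ preserves this convex set if $\varepsilon_1$ is small and $M_1$ is large. The set is compact in $C^{\alpha/2}$ and the map is continuous there, so the map has a fixed point $F$.

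Both $\mathcal SF$ and $\zeta w$ are bounded solutions of \eqref{cut} with zero boundary data. As $\varepsilon_1$ is small, their difference solves a linear parabolic equation $\dot u=a^{j\bar k}u_{j\bar k}$ off $D$. The maximum principle, with the barrier $\sum\log|y_j|$, shows that they are equal. Thus $w$ satisfies uniform bounds in the norms of (S1).

\emph{Step 4: higher derivatives.} Let $Z$ be $\partial_\tau$, or the real or imaginary part of some $W_j$. The flow of $Z$ is holomorphic, preserves $D$, and multiplies each $e_j$ by a constant. So $Z(w_{j\bar k})-(Zw)_{j\bar k}$ is a constant multiple of $w_{j\bar k}$.

The difference quotients of $w$ along this flow are bounded. They solve linear equations whose coefficients and right hand sides are bounded in $C^\alpha$, and whose coefficients are those of a flat cone metric at each point of $D$. So (S1) bounds $Zw$ in the same norms as $w$. By induction the same holds for all logarithmic derivatives of $w$ of order at most $k_1+1$.

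Finally, $w$ solves the linear equation
\[
\dot w=a^{j\bar k}w_{j\bar k}+E,\qquad a=\int_0^1(\omega_A+s\,\ddb w)^{-1}ds,
\]
whose coefficients are now controlled. Differentiating it and applying (S1) bounds the logarithmic derivatives of the $w_{j\bar k}$ by $C(\sup|w|+\varepsilon)\leq C\varepsilon^c$.
\end{proof}

\section{Convergence}

It remains to combine the $L^2$ approximation with the local estimate.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k_1\geq1$, a point $z_0\in K$ and a large time $T$. Let $M$ be a large number, to be chosen in terms of $k_1$. Take $A=h+\kappa\psi$ from Lemma \ref{phase2} and put $w=v-A$.

Cover $Y_{z_0}$ by finitely many adapted charts. In each of them use the coordinates $(y,\kappa^{-1/2}(z-z_0))$ and the time $\kappa^{-1}(\tau-1)$. Since $r\geq c_MT^{-C}$ is much larger than $\kappa^{1/2}$, the unit cylinder in these variables lies over $Q_r$.

There $\kappa^{-1}\tilde\omega$ is a K\"ahler-Ricci flow, and it is uniformly equivalent to a flat cone metric by Lemma \ref{equiv}. The components of $\kappa^{-1}\omega_A$ have bounded logarithmic derivatives, by Lemmas \ref{param} and \ref{phase2}. They have the required vanishing along $D$, by the remark before Lemma \ref{linear}. So Lemma \ref{pointwise} applies to $\kappa^{-1}w$ with $\varepsilon=\kappa^{M-C}$, where $C$ depends only on $N$.

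Returning to the original variables costs a power of $\kappa$ which depends only on $k_1$. Choose $M$ large. Then along $Y_{z_0}$ at $\tau=1$,
\begin{equation}\label{final}
\tilde\omega=\ddb h+\kappa\omega_F+\kappa\ddb\psi+O(\kappa^2),
\end{equation}
where the error is measured in components, with $k_1$ logarithmic derivatives including $\partial_\tau$.

At $\tau=1$ we have $\tilde\omega=\omega(T)$, $\kappa=e^{-T}$ and $\ddb h_0=\omega_B$. Also $h-h_0\to0$ in every $C^k$ and $\psi\to0$ in $\A^2$, uniformly in $z_0\in K$. So \eqref{final} gives (a). Restricting \eqref{final} to the fibers and dividing by $\kappa$ gives (b).

By Lemma \ref{equiv}, a form whose components are $o(\kappa)$ has norm $o(1)$ with respect to $\omega(T)$. The same is true of a form on the base with components $o(1)$. This gives the first statement in (c). For the second, differentiate \eqref{final} in $\tau$ to get
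\[
\Ric(\omega(T))=-\partial_\tau\tilde\omega|_{\tau=1}=-\ddb\dot h-\kappa\ddb\dot\psi+O(\kappa^2).
\]
Since $\ddb\dot h_0=\omega_B$, we conclude that $|\Ric(\omega(T))+\omega_B|_{\omega(T)}\to0$.
\end{proof}

\end{document}
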